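# The short-circuit threshold: optimal recovery of geodesic distances from adversarially corrupted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n$ points from an unknown closed $d$-dimensional manifold and join those within distance $\varepsilon$. An adversary then inserts or deletes $m$ edges, and we see only the resulting graph. We prove that geodesic distances can be recovered consistently if and only if $m=o(n^2\varepsilon^{d+1})$. With $\mu=m/(n^2\varepsilon^{d+1})\le1$, the minimax mean error is of order $\mu^{d/(d-1)}$, up to a vanishing sampling error, and a polynomial-time algorithm attains it. The same scale $n^2\varepsilon^{d+1}$ is the threshold for recovering the homotopy type. The results hold at all average degrees above the percolation threshold, including constant degree.

## 1. Introduction

Shortest paths in a neighbourhood graph approximate geodesic distances, but one false edge can ruin the approximation. This *short-circuit problem* was raised soon after Isomap appeared [3]. It led Calder and Ettehad [6] to look for a graph distance that is both robust and consistent. We determine how much worst-case corruption any method can tolerate, and give a method that tolerates that much.

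### 1.1 Model and results

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$ and volume 1. Let $X_1,\dots,X_n$ be i.i.d. with density $f$. The *clean graph* $H$ on $V=\{1,\dots,n\}$ joins points at geodesic distance at most $\varepsilon$, where $\varepsilon\to0$. Let $U$ be its largest component. Put $\lambda=n\varepsilon^d$, and let $\lambda_c$ be the critical intensity for continuum percolation with connection radius 1 in $\mathbb R^d$.

We treat two settings, each with a target metric $\rho$ and a tolerance $\eta$.

* **(A)** $f\equiv1$ and $\lambda\to\lambda_\infty\in(\lambda_c,\infty]$. Here $\rho$ is geodesic distance and $\eta>0$ is any fixed number.
* **(B)** $f$ is smooth and positive, and $\lambda/\log n\to\infty$. Here $\rho(p,q)=\inf_\gamma\int_\gamma f^{-\alpha}$ is the density-weighted distance for a fixed $\alpha\in\mathbb R$, and $\eta=\varepsilon+(\log n/\lambda)^{1/d}$.

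For vertices of $U$ write $\rho(x,y)=\rho(X_x,X_y)$. Define
$$m_*=n^2\varepsilon^{d+1},\qquad \mu=m/m_*,\qquad \operatorname{Err}(\hat\rho)=\frac1{n^2}\sum_{x,y\in U}|\hat\rho(x,y)-\rho(x,y)|.$$
Thus $m_*\asymp\varepsilon|E(H)|$, and $m_*\asymp n^{1-1/d}$ at constant degree.

**Theorem 1.** In either setting there is a deterministic polynomial-time algorithm with the following property. With probability tending to 1, simultaneously for all $m\le m_*$ and all graphs $G$ differing from $H$ in at most $m$ edges, it maps $(G,m)$ to a pseudometric $\hat\rho$ on $V$ and a set $W\subset V$ such that, with $\delta=\mu^{d/(d-1)}+\eta$:

1. $\operatorname{Err}(\hat\rho)\le C\delta$.
2. There is $S\subset U$ with $|U\setminus S|\le C\delta n$ and $|\hat\rho-\rho|\le C\delta^{1/(2d+1)}$ on $S\times S$.
3. The Gromov–Hausdorff distance between $(W,\hat\rho)$ and $(M,\rho)$ is at most $C\delta^{1/(2d+1)}$.

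The constant $C$ depends only on $M,f,\alpha,\lambda_\infty$.

The algorithm sees no coordinates and no edge lengths. It is given $d,\varepsilon,\eta,\alpha$ and finitely many constants: bounds on the geometry of $M$ and on $f$, and percolation constants depending on $\lambda_\infty$. Conclusion 1 can be obtained without knowing $m$ (Section 6).

**Theorem 2.** Let $M=\mathbb R^d/\mathbb Z^d$ and $f\equiv1$, in either setting, and let $n$ be large.

1. Suppose $\varepsilon^{(d-1)/d}\le\mu\le1$. There is an adversary making at most $m$ edits against which every estimator has $\operatorname{Err}\ge c\mu^{d/(d-1)}$ with probability at least $1/3$. This holds even if $M$ is known and edges carry lengths. The adversary can use insertions only, or deletions only.
2. There is a flat manifold, not homotopy equivalent to $M$, whose clean graph can be coupled with that of $M$ so that, with probability at least $0.9$, deleting at most $Cm_*$ edges from each makes them identical.

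Letting $\eta\to0$ slowly in (A), we conclude that **consistent recovery is possible on every $M$ exactly when $m=o(m_*)$.**

Topology has the same threshold. By Latschev's theorem [15], for each sufficiently small $t>0$, the Vietoris–Rips complex at scale $t$ of any space close enough to $M$ in Gromov–Hausdorff distance is homotopy equivalent to $M$. So $(W,\hat\rho)$ gives the homotopy type when $m\le cm_*$ and $\eta$ is small, and no method can do so in general when $m\ge Cm_*$.

### 1.2 Previous results

*No corruption.* Consistency of graph distances goes back to [5], and sharper reconstruction bounds are in [9]. Dubin, Gorski and Michelen [11] recently proved Gromov–Hausdorff convergence at all supercritical degrees.

*Random corruption.* Under independent insertions and deletions, at degree $\Omega(\log n)$, local filters recover the graph metric within a factor 2 [16], or within a factor 3 for larger insertion probabilities [14]. Consistent reconstruction with independent distance-dependent edges is known at polynomially large degree [13]; see also [1]. Curvature-based pruning handles shortcuts caused by ambient sampling noise [18]. These models can allow many false edges, but the proofs rely on how those edges are generated. The metric of [19] is stable under Wasserstein perturbations, but it uses coordinates.

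*Worst-case corruption.* Bangachev and Bresler raise adversarially robust embedding of spherical random geometric graphs as an open problem [4, §8.2]. Calder and Ettehad [6] study the $p$-eikonal equation
$$\sum_y w_{xy}(u(x)-u(y))_+^p=F(x)\ \text{ off }\Gamma,\qquad u=0\ \text{ on }\Gamma .$$
They prove a perturbation inequality for its solution $u_\Gamma$. For general $\Gamma$, they prove convergence to a geodesic distance when $\lambda\gg\log n$ and $n\varepsilon^{d+p}\to0$.

In that regime, however, one edge destroys consistency. Join a vertex $y$ to $\Gamma$ by an edge of ordinary weight $w\asymp(n\varepsilon^{d+p})^{-1}$, and let $\tilde u$ be the new solution. The equation at $y$ gives $w\tilde u(y)^p\le F(y)$. The comparison principle of [6, §2] then gives
$$u_{\Gamma\cup\{y\}}\le\tilde u\le u_{\Gamma\cup\{y\}}+C(n\varepsilon^{d+p})^{1/p}.$$
So $y$ becomes a new source, just as it does for shortest paths.

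I know of no earlier determination of the adversarial threshold or of the rate, at any degree.

### 1.3 Method

We take the largest pseudometric that respects local distance estimates, up to a budget of violations. Maximizing distances under local constraints is the idea of maximum variance unfolding [21]. The true metric is feasible, so the maximizer is not too small on average. Geodesics are spread evenly, so no feasible metric is much too large. One such linear program gives error $O(\mu+\eta)$. Two programs, with a cleaning step at scale $\delta^{1/d}$ between them, give the sharp exponent (Section 2). Sections 3 and 4 supply the local estimates.

Throughout, $c,C$ denote positive constants, $a\wedge b=\min(a,b)$, and $B(p,s)$ is a closed ball. Sums over pairs are over ordered pairs.

## 2. From local estimates to global distances

This section is deterministic. Let $\rho$ be the distance of a smooth Riemannian metric on $M$, and fix $D\ge\operatorname{diam}M$. Let $|V|=n$, and let the vertices of a subset $U\subset V$ have positions in $M$. Set $\rho(x,y)=\infty$ for distinct vertices that are not both in $U$.

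Call $U$ **$\omega$-regular** if, for a fixed constant $\Lambda\ge1$,
$$\Lambda^{-1}ns^d\le|U\cap B(p,s)|\le\Lambda ns^d\qquad(p\in M,\ \omega\le s\le D).$$
Constants in this section depend only on $(M,\rho)$, $D$ and $\Lambda$.

A matrix $A:V^2\to[0,\infty]$ is an **$(h,\mu,\theta)$-sketch** if $0<h\le\theta$, the set $U$ is $\omega$-regular for some $0<\omega\le\theta h$, and for all $T>0$,
$$\sum_{V^2}(\rho\wedge T-A)_+\le(\mu T+\theta)n^2h^{d+1},\tag{S1}$$
$$\sum_{U^2,\ \rho\le h}(A\wedge T-\rho)_+\le(\mu T+\theta)n^2h^{d+1}.\tag{S2}$$
The term $\mu T$ allows about $\mu n^2h^{d+1}$ arbitrary entries. The term $\theta$ allows small errors in the others.

**Theorem 3.** From an $(h,\mu,\theta)$-sketch, without knowing $U$, one can compute in polynomial time $\hat\rho$ and $W$ satisfying conclusions 1–3 of Theorem 1 with $\delta=\mu^{d/(d-1)}+\theta$.

### 2.1 Two tools

If $\sigma$ maximizes $\sum\sigma$ over a set of matrices that contains $\sigma_*$, then $\sum(\sigma_*-\sigma)_+\le\sum(\sigma-\sigma_*)_+$. Hence
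$$\sum|\sigma-\sigma_*|\le2\sum(\sigma-\sigma_*)_+.\tag{1}$$

The second tool is a variant of the Cheeger–Colding segment inequality [7]. For a pseudometric $\sigma$ on $U$, define its excess at scale $s$ by
$$\mathcal E_s(\sigma)=\frac1{n^2s^{d+1}}\sum_{U^2,\ \rho\le s}(\sigma-\rho)_+ .$$
Let $s_0>0$ be at most half the injectivity radius.

**Lemma 4.** If $U$ is $\omega$-regular, $4\omega\le h\le s_0$ and $h\le T\le D$, then
$$\mathcal E_T(\sigma)\le C\big(\mathcal E_h(\sigma)+\omega/h\big).$$

*Proof.* Let $\pi_p$ be the uniform distribution on $U\cap B(p,\omega)$. Put $e=(\sigma-\rho)_+\mathbf 1_{\rho\le h}$ and
$$\Phi(p,q)=\sum_{x,y}\pi_p(x)\pi_q(y)e(x,y).$$
Regularity gives $c/n\le\int\pi_p(x)\,dp\le C/n$ for each $x\in U$. Therefore $\iint\Phi\le Ch^{d+1}\mathcal E_h(\sigma)$.

Let $k=\lceil4T/h\rceil$. If $\rho(p,q)\le2T$, let $p=p_0,\dots,p_k=q$ be equally spaced on a minimizing geodesic. Choose independent $x_i\sim\pi_{p_i}$. Consecutive $x_i$ are within distance $h$, and
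$$\sum_i\rho(x_i,x_{i+1})\le\rho(x_0,x_k)+2(k+1)\omega.$$
The triangle inequality for $\sigma$ gives
$$(\sigma-\rho)_+(x_0,x_k)\le\sum_{i<k}e(x_i,x_{i+1})+2(k+1)\omega.$$
Take expectations and integrate over $\{\rho(p,q)\le2T\}$. Each pair in $U$ at distance at most $T$ receives weight at least $c/n^2$. Thus
$$cT^{d+1}\mathcal E_T(\sigma)\le\sum_{i<k}\iint_{\rho\le2T}\Phi(p_i,p_{i+1})\,dp\,dq+Ck\omega T^d.$$

Write $q=\exp_pv$. The Jacobian of $\exp_p$ is bounded above, and the geodesic flow preserves both $|v|$ and the Liouville measure $dv\,dp$. So each of the $k$ integrals is at most
$$C\iint_{|v|\le2T}\Phi\big(p,\exp_p(v/k)\big)\,dv\,dp\le Ck^d\iint\Phi .$$
The last step uses that $\exp_p$ is injective, with Jacobian bounded below, up to radius $2T/k\le s_0$. Since $k\le5T/h$, the lemma follows. ∎

### 2.2 Proof of Theorem 3

We may assume that $\delta$ is below a small constant. Otherwise take $\hat\rho=0$ and $W=V$. Set
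$$T=K\delta^{1/d},\qquad\beta=\mu T+\theta,$$
where the constant $K\ge1$ is chosen in Step 2. Then
$$\beta\le2K\delta=2K^{1-d}T^d.\tag{2}$$
For small $\delta$ we have $h\le T\le s_0$ and $\omega\le\delta T$. Regularity forces $\Lambda n\omega^d\ge1$, so $nT^d\ge\delta^{-d}/\Lambda$ is large.

**Step 1: distances up to scale $T$.** Let $\sigma$ maximize $\sum_{V^2}\sigma$ over pseudometrics on $V$ with
$$\sigma\le T,\qquad\sum_{V^2}(\sigma-A)_+\le\beta n^2h^{d+1}.$$
This is a linear program of polynomial size. By (S1), $\rho\wedge T$ is feasible.

Since $(\sigma-\rho)_+\le(\sigma-A)_++(A\wedge T-\rho)_+$, condition (S2) gives $\mathcal E_h(\sigma)\le2\beta$. Also, $\sigma$ can exceed $\rho\wedge T$ only on pairs in $U$ with $\rho<T$. So (1) and Lemma 4 give
$$\sum_{V^2}|\sigma-\rho\wedge T|\le C_0\beta n^2T^{d+1},\tag{3}$$
with $C_0$ independent of $K$.

**Step 2: cleaning.** Consider the rows $\sigma_x=\sigma(x,\cdot)$ and $r_x=\rho(x,\cdot)\wedge T$, with the norm
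$$\|u\|=\frac1{nT^{d+1}}\sum_{y\in V}|u(y)|.$$
Put $a=(40\cdot4^d\Lambda)^{-1}$ and $\kappa=a/(2\Lambda)$. For $x,y\in U$,
$$\rho(x,y)\le\kappa T\ \Rightarrow\ \|r_x-r_y\|\le a,\qquad \rho(x,y)\ge T\ \Rightarrow\ \|r_x-r_y\|\ge20a,\qquad\|r_x-T\|\ge20a.\tag{4}$$
For the first claim, the rows differ by at most $\rho(x,y)$, and only on $U\cap(B(x,T)\cup B(y,T))$. For the other two, the difference is at least $T/2$ on $U\cap B(x,T/4)$.

For the analysis, define
$$Z=\{x\in V:\|\sigma_x-r_x\|>a\},\qquad S=U\setminus Z.$$
By (3), $|Z|\le z:=C_0\beta n/a$. By (2) and $d\ge2$, we can fix $K$ so large that $2z<\Lambda^{-1}n(\kappa T/3)^d$. Then
$$\text{every ball of radius }\kappa T/3\text{ contains more than }z\text{ vertices of }S.\tag{5}$$

Write $x\approx y$ if $\|\sigma_x-\sigma_y\|\le3a$. The algorithm computes
$$V'=\{x:\|\sigma_x-T\|\ge10a\},\qquad W=\{x\in V':x\approx y\text{ for more than }z\text{ vertices }y\in V'\}.$$
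By (4), $S\subset V'$. If $x\notin U\cup Z$, then $\|\sigma_x-T\|\le a+(nT^d)^{-1}<10a$. Thus $V'\subset S\cup Z$.

By (4), vertices of $S$ within distance $\kappa T$ are related by $\approx$. So (5) gives $S\subset W$. Since $|Z|\le z$, each $x\in W$ is related to some $\varphi(x)\in S$. We take $\varphi(x)=x$ on $S$.

If $x,y\in W$ and $x\approx y$, then $\|r_{\varphi(x)}-r_{\varphi(y)}\|\le11a$. By (4),
$$\rho(\varphi(x),\varphi(y))<T.\tag{6}$$
In particular, each $x\in W$ is related to at most $\Lambda nT^d+z\le CnT^d$ vertices of $W$.

By (6), once the vertices are repositioned by $\varphi$, the relation $\approx$ contains no long shortcut. This is why a much smaller budget suffices in the next program.

**Step 3: all distances.** Let $\hat\rho$ maximize $\sum_{W^2}\hat\rho$ over pseudometrics on $W$ with
$$\hat\rho\le D,\qquad\hat\rho(x,y)\le T\ \text{ if }x\approx y,\qquad\sum_{x\approx y}(\hat\rho-\sigma)_+\le C_1\beta n^2T^{d+1}.$$
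For a suitable constant $C_1$, the pseudometric $\rho_*(x,y)=\rho(\varphi(x),\varphi(y))$ is feasible. The second constraint is (6). In the third, pairs in $S^2$ are controlled by (3) and (6). There are at most $C|Z|nT^d$ other related pairs, and each contributes at most $T$.

Put $h'=\kappa T/3$. By (5), there is a map $\psi:U\to S$ that fixes $S$ and moves points by at most $h'$. Define the pseudometric $\sigma'(x,y)=\hat\rho(\psi(x),\psi(y))$ on $U$.

If $\rho(x,y)\le h'$, then $\psi(x)\approx\psi(y)$, so $\sigma'(x,y)\le T$. We use this bound for the at most $C|Z|nT^d$ such pairs that meet $Z$. For such pairs in $S^2$ we use
$$(\sigma'-\rho)_+\le(\hat\rho-\sigma)_++|\sigma-\rho\wedge T|.$$
The third constraint and (3) now give $\mathcal E_{h'}(\sigma')\le C\beta$. Since $\omega/h'\le C\theta$, Lemma 4 gives $\mathcal E_D(\sigma')\le C\beta$.

On $S^2$ we have $\sigma'=\hat\rho$ and $\rho_*=\rho$. Also $|W\setminus S|\le z$. So (1) yields
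$$\sum_{W^2}|\hat\rho-\rho_*|\le C\beta n^2.$$
Set $\hat\rho=D$ on pairs of distinct vertices that are not both in $W$. Pairs meeting $Z$ contribute at most $2Dzn$ to the error, so by (2),
$$\sum_{V^2}|\hat\rho-\rho\wedge D|\le C\delta n^2.\tag{7}$$
This proves conclusion 1.

**Step 4: uniform bounds.** Let $s=\delta^{1/(2d+1)}$, which is at least $T$ for small $\delta$. By (5), two vertices of $S$ within distance $s$ are joined by a chain in $S$ with at most $Cs/T$ steps, each of length at most $\kappa T$. Their $\hat\rho$-distance is therefore at most $Cs$.

Every ball of radius $s$ contains at least $ns^d/(2\Lambda)$ vertices of $S$. For $x,y\in S$, average over $S\cap B(x,s)$ and $S\cap B(y,s)$ and use (7):
$$|\hat\rho-\rho|(x,y)\le Cs+C\delta s^{-2d}\le Cs.$$
Since $|U\setminus S|\le z\le C\delta n$, conclusion 2 holds.

Finally, $\hat\rho(x,\varphi(x))\le T$ for all $x\in W$. So $\{(x,p):\rho(\varphi(x),p)\le T\}$ is a correspondence between $W$ and $M$ with distortion at most $Cs$. This is conclusion 3. ∎

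## 3. A sketch at large degree

**Proposition 5.** In setting (B), with probability tending to 1, for all $m\le m_*$ and all $G$ within $m$ edits of $H$, a $(c\varepsilon,C\mu,C\eta)$-sketch can be computed from $G$ in polynomial time.

*Proof.* As in [9, 16], we count common neighbours. Chernoff's bound and a covering argument show that, with probability tending to 1, $V$ is $\omega$-regular with $\omega=C(\log n/n)^{1/d}\le C\eta\varepsilon$. Then $H$ is connected, so $U=V$, and all its degrees are comparable to $\lambda$.

Let $N_G(x)$ be the closed neighbourhood of $x$ and $v_d$ the volume of the unit ball. Put
$$J_G(x,y)=\frac{|N_G(x)\cap N_G(y)|}{|N_G(x)\cup N_G(y)|},\qquad f_G(x)=\frac{|N_G(x)|}{v_d\lambda}.$$
Let $j(t)$ be the ratio of the volumes of the intersection and union of two Euclidean unit balls with centres at distance $t$. Then $j'\le-c$ on $[0,1]$.

Let $\rho_0$ be the unweighted geodesic distance. Condition on $X_x,X_y$, compute volumes in normal coordinates, and apply Bernstein's inequality and a union bound. With probability tending to 1, every edge $xy$ of $H$ satisfies
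$$\big|J_H(x,y)-j(\rho_0(x,y)/\varepsilon)\big|+|f_H(x)-f(X_x)|\le C\Big(\varepsilon+\sqrt{\log n/\lambda}\Big)\le C\eta.$$
On such an edge, also $\rho(x,y)=f(X_x)^{-\alpha}\rho_0(x,y)+O(\varepsilon^2)$.

Clip $J_G$ to $[j(1),1]$, and clip $f_G$ to the given bounds on $f$. On edges of $G$ set
$$A(x,y)=\varepsilon f_G(x)^{-\alpha}j^{-1}(J_G(x,y)).$$
Set $A=0$ on the diagonal and $A=\infty$ elsewhere.

Let $e_x$ be the number of edits at $x$. Replacing $H$ by $G$ changes $J(x,y)$ and the density estimate at $x$ by at most $C(e_x+e_y)/\lambda$. So on edges common to $G$ and $H$,
$$|A-\rho|\le C\varepsilon\big(\eta+(e_x+e_y)/\lambda\big).$$
These errors sum to at most $C\varepsilon(\eta n\lambda+m)\le C\eta n^2\varepsilon^{d+1}$. Each edited edge contributes at most $2T$ to (S1) or (S2). Finally, distinct vertices with $\rho\le c\varepsilon$ are adjacent in $H$. Both conditions follow. ∎

With Theorem 3, this proves Theorem 1 in setting (B), and in setting (A) for those $n$ with $\lambda>\log^2n$.

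## 4. A sketch down to the percolation threshold

Assume (A) and $\lambda\le\log^2n$. At bounded degree, common neighbours cannot certify an edge, so we use flows. Flows and disjoint paths have been used before to detect shortcuts [1, 8]. Put
$$b=\lceil\log^2n\rceil,\qquad\omega=\varepsilon\log^3n,\qquad\ell=\lceil\log^{5d}n\rceil,\qquad h=\ell\varepsilon.$$

A *demand* is a matrix $q:V^2\to[0,\infty)$. It is **$R$-routable** in a graph if one can put nonnegative weights on walks with at most $R\ell$ edges so that:

* the walks from $x$ to $y$ have total weight $q(x,y)$;
* each edge carries total weight at most $R\ell^{d+1}$, counted with multiplicity.

Walks of length zero are allowed. Routability is a linear condition of polynomial size, using flows indexed by source and step number. Decreasing a demand preserves it.

### 4.1 The clean graph

We use the following known facts. The first three concern the unit-radius graph on a Poisson process of intensity $\nu>\lambda_c$ in $\mathbb R^d$.

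* **(F1)** There is almost surely a unique infinite component. The probability $\vartheta(\nu)$ that an added point belongs to it is continuous on $(\lambda_c,\infty)$ and tends to 1 as $\nu\to\infty$ [17, Ch. 9–10].
* **(F2)** With probability tending to 1 as $L\to\infty$, the graph restricted to a cube of side $7L$ has at most one component of diameter at least $L$ (Penrose–Pisztora; see [17, Prop. 10.13]).
* **(F3)** There is $\tau(\nu)\ge1$ with the following property. Add the points $0$ and $z$. For each $\zeta>0$, the probability that they are connected with $|\operatorname{dist}(0,z)-\tau(\nu)|z||>\zeta|z|$ tends to 0 as $|z|\to\infty$ [22]. The function $\tau$ is continuous [10] and tends to 1 at infinity [11].
* **(F4)** Call sites of $\mathbb Z^d$ $*$-adjacent if their sup-distance is 1. Let $P$ be finite and $*$-connected. Its *outer boundary* consists of the sites outside $P$ that are $*$-adjacent to $P$ and are joined to infinity by a nearest-neighbour path avoiding $P$. The outer boundary is connected (Kesten; see [20]).

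Write $\tau=\tau(\lambda_\infty)$, with $\tau(\infty)=1$.

**Lemma 6.** For each fixed $k\ge1$ there is a constant $R(k)\ge1$ such that, with probability tending to 1:

* **(P1)** $U$ is $\omega$-regular. Balls of radius $s\ge\omega$ contain at most $Cns^d$ vertices. Every other component has diameter less than $\omega$ in $M$, and hence has $o(\ell)$ vertices.
* **(P2)** The demand $\mathbf 1\{x,y\in U,\ \rho(x,y)\le kh\}$ is $R(k)$-routable in $H$.
* **(P3)** $\displaystyle\sum_{U^2,\ \rho\le kh}\big|\varepsilon\operatorname{dist}_H/\tau-\rho\big|=o(n^2h^{d+1})$.

*Proof.* We use renormalization as in [2] and percolation highways as in [12].

*Open sites.* First replace the sample by a Poisson process of intensity $n$. Take normal coordinates at each point of a maximal $h$-separated set, and measure lengths in units of $\varepsilon$. Tile each chart by cubes $Q_s$ of side $L\ge2$, indexed by sites $s\in\mathbb Z^d$. Write $jQ_s$ for the concentric cube of side $jL$.

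In each chart choose an *inner cube* containing the ball of radius $(k+2)h$ of $M$ about the centre. Let it have $\ell'\asymp\ell$ sites per side, where $b$ divides $\ell'$. We consider all sites in the cube of twice that size. These cubes have bounded overlap in $M$.

Call a vertex *long* if it is connected to a vertex at sup-distance at least $L$.

* If $\lambda_\infty<\infty$, call $s$ *open* when $Q_s$ contains a long vertex and all long vertices in $3Q_s$ are connected within $7Q_s$.
* If $\lambda_\infty=\infty$, take $L=2$ and subdivide into cells of side $1/(4d)$. Call $s$ *open* when every cell in $7Q_s$ contains at least half its expected number of vertices. Vertices in touching cells are adjacent, so this implies the conditions of the first case.

Openness depends only on the points in $7Q_s$. For any fixed $\xi>0$, we can arrange that each site is closed with probability at most $\xi$ for large $n$. In the second case this follows from $\lambda\to\infty$. In the first, for fixed $L$, the graph in $7Q_s$ converges in total variation to the Euclidean model of intensity $\lambda_\infty$, uniformly over sites and charts. We then choose $L$ by (F1) and (F2).

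At most $C_d^j$ $*$-connected sets of size $j$ contain a given site. Sites congruent modulo 7 are independent. So a given set of size $j$ is at least half closed with probability at most $2^j\xi^{j/(2\cdot7^d)}$. Fix $\xi$ small. Outside an event of probability $O(n^{-10})$, in every chart,
$$\text{every $*$-connected set of at least $b$ sites is more than half open.}\tag{8}$$

Divide each inner cube into *blocks* of $b^d$ sites. With the same probability bound, each block has at most $C\lambda b^d$ vertices. Conditioning on exactly $n$ points multiplies failure probabilities by $O(\sqrt n)$. So both statements hold for the original sample with probability tending to 1.

Let $U_0$ be the union of the components of diameter at least $\omega$ in $M$.

*Local connections.* Let $x,y\in U_0$ lie in one block. Let $P$ consist of that block and all closed $*$-clusters that meet it or are $*$-adjacent to it. By (8), $P$ has diameter $O(b)$. Its outer boundary consists of open sites and is connected by (F4). Hence all long vertices in these boundary sites are connected within distance $O(b)$ of the block.

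Since $\log^3n\gg b$, we can follow a path from $x$ until it first gets three sites away from the bounding box of $P$. This path moves between equal or $*$-adjacent sites. Its last site that is in or $*$-adjacent to $P$ belongs to the outer boundary, because all later diagonal steps can be replaced by nearest-neighbour steps avoiding $P$. The vertex of the path in that site is long. The same holds for $y$.

Thus $x$ and $y$ are connected within distance $O(b)$ of the block. A shortest such path has $O(b^d)$ edges, since it visits each cube of side $1/(4d)$ at most twice.

*Highways.* A *tube* is a full row of blocks in a coordinate direction. Split each tube into $b^{d-2}$ planar strips of $\ell'\times b$ sites.

Each strip has at least $b/2$ disjoint open lengthwise crossings. Otherwise Menger's theorem and planar duality would give a $*$-path across its width with fewer than $b/2$ open sites, contradicting (8). At least $b/4$ of these crossings have at most $4\ell'$ sites. Call these *highways*. Each tube has at least $b^{d-1}/4$ of them.

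Lift each highway to a walk in $H$ that has $O(\ell)$ edges and visits all its sites.

* If $\lambda_\infty<\infty$, join chosen long vertices of consecutive sites by shortest paths within the cubes $7Q_s$.
* If $\lambda_\infty=\infty$, follow a self-avoiding chain of touching cells along the highway, and choose independent uniform vertices in those cells.

In both cases the expected number of uses of any edge by one lift is at most $C\lambda^{-2}$. Each edge can be used by only $O(1)$ highways. The lifts lie in $U_0$.

*Proof of (P1).* Each block contains at least $b^d/4$ highway sites. Each of these contains at least $c\lambda$ vertices of $U_0$. With the upper bound on block populations, this gives all the counting statements for $U_0$. The routing below connects any two vertices of $U_0$ within distance $h$. As $M$ is connected and $\omega\ll h$, the set $U_0$ is a single component. Hence $U_0=U$.

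*Proof of (P2).* Assign each pair $x,y\in U_0$ with $\rho(x,y)\le kh$ to an inner cube containing both. Move from the block of $x$ to the block of $y$ by changing the $d$ coordinates in order. For each leg, use the relevant part of the lift of a uniformly chosen highway in its tube. Use local connections at the two ends and at the turns. The resulting walk has $O(\ell+b^d)=O(\ell)$ edges.

Let $r=\ell'/b$. A given tube is used by at most $r^{d+1}$ pairs of blocks, and each pair of blocks carries at most $C\lambda^2b^{2d}$ pairs of vertices. The expected load on an edge from highways is therefore at most
$$Cr^{d+1}\cdot\lambda^2b^{2d}\cdot b^{1-d}\cdot\lambda^{-2}\le C\ell^{d+1}.$$
A given block is an end or a turn for at most $(d+1)r^d$ pairs of blocks. So the load from local connections is at most $Cr^d\lambda^2b^{2d}\le C\ell^{d+1}$, because $\lambda^2b^d\le\ell$. Weighting walks by their probabilities proves (P2).

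*Proof of (P3).* First, the limit in (F3) remains valid for the varying intensity $\lambda\to\lambda_\infty$, with constant $\tau$. To see this, couple monotonically with fixed intensities $\lambda_c<\nu'<\lambda_\infty<\nu''$. By (F1), the probability that $0$ and $z$ are connected at intensity $\lambda$ but not at $\nu'$ is at most $2(\vartheta(\nu'')-\vartheta(\nu'))+o(1)$. If they are connected at $\nu'$, their distance at $\lambda$ lies between their distances at $\nu''$ and $\nu'$. Now let $\nu',\nu''\to\lambda_\infty$. If $\lambda_\infty=\infty$, replace $\vartheta(\nu'')$ by 1 and use $\operatorname{dist}(0,z)\ge|z|$.

Fix $\zeta>0$, and condition on two sample points at a distance in $[\zeta h,kh]$. The ball of radius $(R(k)+k+1)h$ about one of them has polylogarithmic expected population. In normal coordinates, its metric and volume are Euclidean up to a factor $1+O(h^2)$. So the graph in this ball can be coupled to equal the Euclidean Poisson graph with probability $1-o(1)$. Uniformly in the two positions, it follows that
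$$\mathbb P\big(\operatorname{dist}_H\le R(k)\ell,\ \ |\varepsilon\operatorname{dist}_H/\tau-\rho|>\zeta h\big)\to0.$$
By Markov's inequality, the number of such pairs is $o(n^2h^d)$ with probability tending to 1. On (P1) and (P2), every term in (P3) is $O(h)$, and at most $C\zeta^dn^2h^d$ pairs are closer than $\zeta h$. The sum is thus at most $(C\zeta+o(1))n^2h^{d+1}$. Let $\zeta\to0$. ∎

### 4.2 The corrupted graph

**Proposition 7.** Fix $\eta>0$. With probability tending to 1, for all $m\le m_*$ and all $G$ within $m$ edits of $H$, an $(h,C\mu,\eta)$-sketch can be computed from $G$ in polynomial time. The constant $C$ does not depend on $\eta$.

*Proof.* Put $R_1=R(1)$, $R_2=R(2R_1+1)$ and $k=2R_1+R_2$. Work on the events of Lemma 6 for the values $1$, $2R_1+1$ and $k$.

Choose integers $N,N'\asymp nh^d$ such that every ball of radius $h$ contains at least $N$ vertices of $U$, and every ball of radius $kh$ contains at most $N'$ vertices. For large $n$, components other than $U$ have at most $\min(\ell,N/10)$ vertices. Note that
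$$m\ell^{d+1}=\mu n^2h^{d+1}.\tag{9}$$

**Step 1: spread each vertex.** Compute a demand $q$ of maximum total weight among those that are $R_1$-routable in $G$, have entries at most 1, and have row sums $q(x,V)\le N$.

For the analysis, fix a routing and write $q=q'+q''$, where $q'$ is carried by the walks that use no inserted edge. Then $\sum q''\le R_1m\ell^{d+1}$.

Let $s(x)$ be the minimum of $N$ and the size of the $H$-component of $x$. Then $q'(x,V)\le s(x)$.

In $H$ there is an admissible demand with row sums exactly $s(x)$. On $U$, scale down the rows of the demand in (P2). In each small component, route all pairs along shortest paths, which gives load at most $\ell^2$. Discarding the walks through deleted edges loses weight at most $R_1m\ell^{d+1}$. By maximality of $q$,
$$\sum_x\big(s(x)-q'(x,V)\big)\le2R_1m\ell^{d+1}.$$

Call $x$ *damaged* if at least one of the following holds:

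* $s(x)-q'(x,V)>N/10$;
* $q''(x,V)>N/10$;
* more than $N^2/(10R_2\ell^{d+1})$ edited edges have an endpoint in $B(X_x,kh)$.

Each edit is counted in the third condition by at most $2N'$ vertices. By the bounds above and (9), the set $Y$ of damaged vertices satisfies
$$N'|Y|\le Cm\ell^{d+1}=C\mu n^2h^{d+1}.\tag{10}$$

**Step 2: test closeness.** For $x\ne y$, write $x\sim y$ if some demand $p$ of total weight at least $N^2/2$, with $p(u,v)\le q(x,u)q(y,v)$, is $R_2$-routable in $G$. This relation is symmetric and is decided by a linear program. We claim that, for undamaged $x\ne y$,
$$x,y\in U,\ \rho(x,y)\le h\quad\Longrightarrow\quad x\sim y\quad\Longrightarrow\quad x,y\in U,\ \operatorname{dist}_H(x,y)\le k\ell.\tag{11}$$

For the first implication, consider the demand $q'(x,u)q'(y,v)$. It has total weight at least $0.81N^2$ and entries at most 1. It is supported on pairs in $U$ within distance $(2R_1+1)h$. Route it in $H$ by (P2). The walks stay in $B(X_x,kh)$, so those using deleted edges have weight at most $N^2/10$. The remaining walks show that $x\sim y$.

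For the second implication, an undamaged vertex outside $U$ has $q$-row sum at most $N/5$. This would force $\sum p\le N^2/5$, so $x,y\in U$.

Now take a routing of $p$. Pairs $(u,v)$ with $q'(x,u)=0$ or $q'(y,v)=0$ carry weight at most $N^2/5$. Every other walk starts within $H$-distance $R_1\ell$ of $x$. If it uses an inserted edge, the first such edge has an endpoint in $B(X_x,kh)$. These walks have weight at most $N^2/10$. Since $1/2>1/5+1/10$, some remaining walk lies in $H$. It gives $\operatorname{dist}_H(x,y)\le(2R_1+R_2)\ell$, which proves (11).

**Step 3: cap degrees and assign lengths.** Compute a subgraph $F$ of the relation $\sim$ with as many edges as possible, subject to maximum degree $N'$. This is a degree-constrained matching problem, solvable in polynomial time.

Let $F_0$ be the restriction of $\sim$ to undamaged vertices. By (11), $F_0$ satisfies the degree bound. Therefore
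$$|F_0\setminus F|\le|F\setminus F_0|\le N'|Y|.$$
Set
$$A(x,y)=\frac\varepsilon\tau\min\big(\operatorname{dist}_G(x,y),k\ell\big)\quad\text{for }xy\in F,$$
with $A=0$ on the diagonal and $A=\infty$ elsewhere.

By (11), a pair outside $F\cap F_0$ can contribute to (S1) or (S2) only in three ways: it lies in $F\setminus F_0$; it lies in $F_0\setminus F$; or it meets $Y$ and has $\rho\le h$. There are $O(N'|Y|)$ such pairs. Each contributes at most $T$, so by (10) their total is at most $C\mu Tn^2h^{d+1}$.

For pairs in $F\cap F_0$, both $A$ and $\rho$ are at most $kh$. At most $2mN'$ vertices $x$ have an endpoint of an edit in $B(X_x,kh)$. This number is $o(n)$, since $m\le n\lambda\varepsilon$, while $\lambda$ and $N'$ are polylogarithmic. So these vertices contribute $o(n^2h^{d+1})$ to $\sum|A-\rho|$.

For every other $x$, the graph balls of radius $k\ell$ about $x$ agree in $G$ and $H$. Hence $A(x,y)=\varepsilon\operatorname{dist}_H(x,y)/\tau$, and (P3) bounds the remaining contribution by $o(n^2h^{d+1})$.

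Finally, $h\to0$ and $\omega/h\to0$. So $A$ is an $(h,C\mu,\eta)$-sketch for large $n$. ∎

Propositions 5 and 7, with Theorem 3, prove Theorem 1.

## 5. Proof of Theorem 2

**Part 1.** Let $r=c_0\mu^{1/(d-1)}$, with $c_0\le1/20$ small. Then $r\ge c_0\varepsilon^{1/d}$. So $r$ is much larger than $\varepsilon$, and than the scale $\omega$ of Section 3 or 4, whichever applies.

Take the balls of radius $r$ centred at $0$ and at $(\frac12,0,\dots,0)$. Let $X'$ be obtained from the sample $X$ by exchanging these two balls by translation. This map is a measure-preserving involution.

The graphs $H(X)$ and $H(X')$ differ only in edges that cross one of the two boundary spheres. The expected number of such edges is at most
$$Cnr^{d-1}\varepsilon\lambda=Cc_0^{d-1}m.$$
Let $\Omega$ be the event that the graphs differ in at most $m$ edges and that both samples are regular. Here regular means that (P1) holds if $\lambda\le\log^2n$, and that $U=V$ is $\omega$-regular otherwise. The event $\Omega$ is invariant under the exchange. By Markov's inequality, $\mathbb P(\Omega)\ge0.8$ for small $c_0$ and large $n$.

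On $\Omega$, the adversary presents $H(X)\cup H(X')$, using insertions only, or $H(X)\cap H(X')$, using deletions only. Off $\Omega$ it does nothing. Common edges have the same length in both samples, and an inserted edge is given its length in the other sample. So on $\Omega$ the observation is the same for $X$ and $X'$.

A vertex of $U(X)$ farther than $3\omega$ from both spheres also lies in $U(X')$. This is trivial when $U=V$. Otherwise, the vertex starts a path that reaches distance $\omega$ while staying within distance $2\omega$. The exchange moves this path isometrically, and (P1) applies to $X'$.

Consider vertices $x\in U(X)$ in $B(0,r/2)$, and vertices $y\in U(X)$ in a fixed ball of radius $1/40$ centred at distance $1/10$ from $0$. There are at least $cn^2r^d$ such pairs, and all these vertices lie in $U(X')$ too. Their distance is at most $0.15$ in $X$ and at least $0.35$ in $X'$.

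Any output therefore has error at least $c'r^d$ for one of the two samples. By symmetry, it has such an error for $X$ with probability at least $0.4$. Since $r^d=c_0^d\mu^{d/(d-1)}$, part 1 follows.

**Part 2.** Glue the faces $x_1=0$ and $x_1=1$ of the unit cube by the reflection $x_2\mapsto1-x_2$, and glue the other opposite faces by translation. The result is a closed flat nonorientable manifold, so it is not homotopy equivalent to the torus.

Use the same uniform sample of the cube for both manifolds. The graphs differ only in edges with an endpoint within $\varepsilon$ of those two faces. The expected number of such edges is $O(n\varepsilon\lambda)=O(m_*)$. Delete them all and apply Markov's inequality. ∎

## 6. Consequences and scope

**Unknown corruption level.** Lepski's selection rule applies. Run the algorithm for $m_j=0,1,2,4,\dots,\lfloor m_*\rfloor$, obtaining estimates $\hat\rho_j$ and corresponding values $\delta_j$. With $C$ as in (7), select the least $j$ such that
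$$\sum_{V^2}|\hat\rho_j-\hat\rho_i|\le2C\delta_in^2\quad\text{for all }i\ge j.$$
By (7), the first index $i$ with $m_i\ge m$ passes this test. The selected estimate therefore has error at most $3C\delta_i=O(\delta)$.

**Semi-supervised learning.** Consider the nearest-label classifier of [6], computed with $\hat\rho$. A fixed number of labelled vertices, drawn uniformly from $U$ after the corruption, all lie in $S$ with probability $1-O(\delta)$. The classifier then agrees with the classifier for the true metric at every vertex of $S$ whose distance margin exceeds $2C\delta^{1/(2d+1)}$.

**What is not claimed.** The threshold $m_*$ and the term $\mu^{d/(d-1)}$ are sharp up to constants. I do not claim that the sampling term $\eta$ or the uniform exponent $1/(2d+1)$ is optimal. The linear programs have polynomial size but are much more expensive than fast marching. Manifolds with boundary and nearest-neighbour graphs are not treated.
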